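\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{graph}

\title[Extremal metrics]{Extremal metrics for sums of Laplace eigenvalues on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold of dimension at least three carries a smooth metric that is extremal, among all metrics of the same volume, for a weighted sum of Laplace eigenvalues. The same construction shows that every such manifold is an embedded minimal submanifold of an ellipsoid.
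\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let $\mathcal R$ be the set of smooth metrics of volume one on $M$. The eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ of the Laplacian $\Delta_g\ge0$ give rise to the functionals
\begin{equation}\label{F}
F_a=a_1\lambda_1+\dots+a_K\lambda_K\colon\mathcal R\to\IR,\qquad a_k\ge0.
\end{equation}
They need not be differentiable, and the role of critical points is played by the extremal metrics of Definition \ref{extremal}.

The extremal metrics of a single $\lambda_k$ are, up to scale, induced by minimal immersions into round spheres \cite{Nad,EI}. For sums on surfaces, Petrides showed that ellipsoids take the place of spheres \cite{Pe1}. Euler--Lagrange equations in higher dimensions are discussed in \cite{KM,PT}. The basic existence question is which manifolds carry such metrics and such immersions. For surfaces it is answered by the constructions of Lawson and Bryant \cite{Lawson,Bryant}, and one can also maximize eigenvalues, see \cite{KPS}.

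For $n\ge3$, the general existence theory concerns restricted classes of variations. Matthiesen \cite{Mat} found smooth metrics that are extremal within their conformal class, on mapping tori and for conformal classes near products with a round sphere. Possibly singular maximizers in a conformal class, or among densities for a fixed metric, were obtained in \cite{Pe2,KS,Vin}. On all of $\mathcal R$, direct optimization is impossible: the infimum of $F_a$ is zero, and its supremum is infinite by \cite{CD}. To our knowledge, the extremal metrics on $\mathcal R$ in the literature all live on manifolds of special topology. We show that the topology imposes no restriction.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge3$. Then there are $K\ge1$, positive numbers $a_1,\dots,a_K$, and a smooth metric on $M$ which is extremal for $a_1\lambda_1+\dots+a_K\lambda_K$ on $\mathcal R$.
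\end{theorem}

For $n\ge3$, minimal submanifolds of ellipsoids satisfy a slightly different equation, which we treat at the same time.

\begin{theorem}\label{ellipsoid}
Every closed connected manifold of dimension $n\ge3$ admits a minimal embedding into an ellipsoid $\{\sum_j\mu_jx_j^2=1\}\subset\IR^m$ with its induced metric, for some $m$ and some $\mu_j>0$.
\end{theorem}

Both statements concern the given smooth manifold itself, without any cover or stabilization. For instance, they apply to all exotic spheres and all closed hyperbolic manifolds of dimension at least three.

\begin{rem}
The weights and the ellipsoid come out of the construction and cannot be prescribed. We do not decide whether a single eigenvalue, that is, a round sphere, suffices. Our proof uses pieces that are attached along one neck and exert a force through it. In a round sphere, the Killing fields make every such force vanish.
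\end{rem}

The proof has three steps. First, we immerse $M$ in $\IR^{2n+1}$ and cancel its mean curvature by attaching many small catenoids. This gives a minimal immersion of $M$ minus finitely many points, with planar ends. Second, we attach further necks until all ends lie in one small, highly symmetric family of planes. Third, we shrink the result and close each end with a minimal $n$-sphere, which restores the diffeomorphism type of $M$.

The main difficulty is that these spheres must be moved independently, although they lie in a common ambient space. We give each sphere some private coordinates. These are eigenfunctions that vanish to second order at the gluing point, and their amplitudes steer the position and the tangent plane of the sphere there.

The idea of cancelling an error by attaching many standard pieces goes back to Taubes \cite{Taubes}. Catenoids act as point sources in Kapouleas' doubling constructions \cite{Kap}, and our linear analysis is of the kind used in \cite{FP,AP}. The necks of the second step are a variant of Lawlor's \cite{Lawlor}, and we claim no novelty for them.

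Section \ref{tools} sets up the two equations and the linear theory. The construction is carried out in Section \ref{proofs}.

\section{Preliminaries}\label{tools}

From now on $n\ge3$. We write $H(u)$ for the mean curvature of an immersion, with the sign for which $H(u)=\Delta u$ in Euclidean space, and $L$ for the Jacobi operator. Our problems depend on finitely many parameters $b$. A minimal immersion is \emph{regular} with respect to $b$ if the linearization of $H$ in the normal field and in $b$ together is surjective.

\subsection{Extremal metrics and minimal immersions}

We use the notion of El Soufi and Ilias \cite{EI}.

\begin{defn}\label{extremal}
A metric $g$ is \emph{extremal} for $F_a$ if, for every analytic family of metrics $g_t$ of constant volume with $g_0=g$, the product of the two one-sided derivatives of $F_a(g_t)$ at $t=0$ is non-positive.
\end{defn}

Let $\beta$ be a positive function and let $(g,\beta)$ vary with velocity $(\dot g,\dot\beta)$. The derivatives of the eigenvalue branches of $\beta^{-1}\Delta_g$ through $\lambda$ are the eigenvalues, relative to $\int\beta\phi^2dV_g$, of the following form on the $\lambda$-eigenspace (see \cite{EI,PT}):
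\begin{equation}\label{variation}
\mathfrak q(\phi)=\int\Big(-\dot g(\nabla\phi,\nabla\phi)+\tfrac12\tr\dot g\,\big(|d\phi|^2-\lambda\beta\phi^2\big)-\lambda\dot\beta\phi^2\Big)dV_g .
\end{equation}

For a positive definite symmetric $m\times m$ matrix $B$, we consider two Riemannian manifolds $Z_B\subset\IR^m$. In each case an immersion $u$ of an $n$-manifold into $Z_B$ determines a pair $(g,\beta)$.
\begin{itemize}
\item[(E)] $Z_B=\{\langle Bx,x\rangle=n\}$ with the induced metric. We put $g=u^*|dx|^2$ and $\beta=\tr_g\langle B\,du,du\rangle/|Bu|^2$.
\item[(L)] $Z_B=\{\rho>0\}$, where $\rho=(\langle Bx,x\rangle-2)/(n-2)$, with the metric $\rho^{(2-n)/n}|dx|^2$. We put $g=\rho(u)^{-1}u^*|dx|^2$ and $\beta=1$.
\end{itemize}
Nearby ellipsoids are identified by radial projection.

\begin{lemma}\label{EL}
The field $\Delta_gu-\beta Bu$ is a positive multiple of $H(u)$. Hence $u$ is minimal if and only if
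\begin{equation}\label{eq}
\Delta_gu=\beta Bu.
\end{equation}
If this holds on a closed manifold in case {\rm(L)}, with $B$ diagonal, then $\sum_j\mathfrak q(u_j)=-\int\tr\dot g\,dV_g$ for all variations with $\dot\beta=0$.
\end{lemma}

\begin{proof}
In case (E), applying $\Delta_g$ to $\langle Bu,u\rangle=n$ shows that $\beta Bu$ is the part of $\Delta_gu$ normal to $Z_B$. In case (L), the first variation of $\int\rho^{1-n/2}dV_{u^*|dx|^2}$ in the direction $\xi$ is $\int(\langle du,d\xi\rangle_g-\langle Bu,\xi\rangle)dV_g$. Moreover, $\sum du_j\otimes du_j=\rho g$. So the sum of the integrands in \eqref{variation} is $\frac12\tr\dot g\,((n-2)\rho-\langle Bu,u\rangle)=-\tr\dot g$.
\end{proof}

Further eigenfunctions can be added to a solution as small new coordinates.

\begin{lemma}\label{add}
Let $u$ be a minimal immersion of a closed manifold into $Z_B$. Let $\psi_1,\dots,\psi_K$ be non-constant eigenfunctions of $\beta^{-1}\Delta_g$, orthonormal in $L^2(\beta\,dV_g)$.
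\begin{itemize}
\item[(i)] Suppose that $L$ is invertible and that the eigenvalues $\mu_j$ of the $\psi_j$ are simple. Then $(u,\psi,\mu)$ extends to a smooth family $(u^c,\psi^c,\mu(c))$, for $c$ near $0\in\IR^K$, such that
\[
U^c=(u^c,\sqrt{c_1}\,\psi^c_1,\dots,\sqrt{c_K}\,\psi_K^c)
\]
is minimal in $Z_{B\oplus\diag\mu(c)}$ if all $c_j\ge0$. The family inherits the symmetries of $u$. If all $c_j>0$, then $U^c$ is regular with respect to $\mu$.
\item[(ii)] Suppose that $u$ is regular with respect to $B$ and that the $\psi_j$ span a sum of eigenspaces. Then, for small $c>0$, there is a minimal immersion $(u^c,\sqrt c\,\psi^c)$ into some $Z_{B^c\oplus C^c}$, with $\psi^c$ orthonormal. As $c\to0$, $(u^c,\psi^c)\to(u,\psi)$ in $C^2$, $B^c\to B$, and $C^c$ tends to the matrix of eigenvalues.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a normal graph over $u$, and put $U=(\tau v,\sqrt{c_j}\psi_j)$. Here $\tau=1$ in case (L), and in case (E) the function $\tau$ is chosen so that $U$ lies in $Z_{B\oplus C}$. Then $\tau$ and the pair $(g,\beta)$ of $U$ depend smoothly on $c$, also across $c=0$. Consider the system
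\[
\big(\Delta_g(\tau v)-\beta B\tau v\big)^\perp=0,\qquad \Delta_g\psi=\beta C\psi,
\]
where $\perp$ is the projection to the normal bundle of $u$ in $Z_B$. It is elliptic for small $c$. For small positive $c_j$, Lemma \ref{EL} shows that it is the equation $H(U)=0$ composed with a bundle isomorphism. At $c=0$, the first equation says $H(v)=0$ and involves neither $\psi$ nor $C$.

In (i), take $C=\diag\mu$ and add the conditions $\int\beta\psi_j^2=1$. At $c=0$, the linearization in $(v,\psi,\mu)$ is triangular and invertible. The implicit function theorem gives a unique, hence equivariant, family. Surjectivity persists for small $c$.

In (ii), let $B$ vary, allow all matrices $C$ (using the symmetric part to define $\tau,g,\beta$), and add the conditions $\int\beta\psi_i\psi_j=\delta_{ij}$. The linearization is onto, since variations of $C$ fill the cokernels of the operators $\Delta_g-\mu_j\beta$. At a solution, $C_{ij}=\int\langle d\psi_i,d\psi_j\rangle$ is symmetric.
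\end{proof}

\subsection{Background on planar ends}\label{linear}

The immersions below come with a scale function $r>0$: balls of radius comparable to $r$ have bounded geometry after rescaling by $1/r$. Given a weight $w$, we measure a normal field $\xi$ by the supremum of the rescaled $C^{2,1/2}$-norms of $\xi/w$ on these balls. A right-hand side $f$ is measured by the rescaled $C^{0,1/2}$-norms of $r^2f/w$. The weight is always a constant multiple of $r^{-1/2}$. Since $2-n<-\frac12<0$, the Newton potential inverts $\Delta$ on $\IR^n\setminus\{0\}$ in these norms. Nearby normal bundles are identified by orthogonal projection.

We use three elementary facts. If $w\le Cr$, the mean curvature of the graph of $\xi$ has uniformly bounded derivatives in $\xi$ on a ball of fixed radius. A \emph{logarithmic cutoff} between the scales $r_0$ and $Rr_0$ satisfies $|\nabla^k\zeta|\le Cr^{-k}/\log R$ for $k\geq1$, so its commutator with $L$ has norm $O(1/\log R)$. Finally, the contraction principle gives the following.

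\begin{lemma}\label{IFT}
Let $\cF_\eps$ be maps between Banach spaces, defined on balls of fixed radius about $0$, with uniformly bounded second derivatives and $\cF_\eps(0)\to0$ as $\eps\to0$. Suppose that $\|D\cF_\eps(0)A_\eps-1\|\le\frac12$ for uniformly bounded linear maps $A_\eps$. Then, for small $\eps$, $\cF_\eps$ has a zero of norm $o(1)$ at which $D\cF_\eps$ is onto.
\end{lemma}

Let $W=\IR^{2n+1}$ and let $\Sigma$ be a closed $n$-manifold. An immersion $\Sigma\setminus\{p_1,\dots,p_J\}\to W$ has \emph{planar ends} and \emph{type} $\Sigma$ if the following holds. Near each $p_i$ it is a normal graph over the exterior of a ball in an affine $n$-plane, the graph function satisfies $\nabla^kf=O(|x|^{2-n-k})$, and $x/|x|^2$ is a chart of $\Sigma$ at $p_i$.

For a minimal immersion of this kind, take $r$ comparable to $|x|$ on the ends and $w=r^{-1/2}$. We use the standard weighted theory \cite{LM,Bartnik}. The Laplacian is invertible. The operator $L$ is Fredholm, its kernel consists of fields of order $r^{2-n}$, and its range is the $L^2$-annihilator of its kernel. The decay of a minimal graph improves from $r^{-1/2}$ to $r^{2-n}$.

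A \emph{family of planes} $\cP$ is a smooth map $\omega\mapsto P(\omega)$ from a manifold to the affine $n$-planes in $W$. Suppose that a minimal immersion $E$ has ends $P(\omega_i^0)$. For $\omega=(\omega_i)$ near $\omega^0$, define $E_\omega$ by moving the $i$-th end rigidly to $P(\omega_i)$ and interpolating on a compact annulus. We call $E$ \emph{$\cP$-regular} if it is regular with respect to $\omega$.

For $\psi\in\ker L$ and a Killing field $V$ of $W$, put
\[
\Phi_i(\psi,V)=\int_{S_i}\langle\psi,\nabla_\eta V^\perp\rangle-\langle V^\perp,\nabla_\eta\psi\rangle,
\]
where $S_i$ is any cross-section of the $i$-th end and $\eta$ is its conormal. By decay, this vanishes if $V$ is tangent to $P(\omega_i^0)$. By Green's formula, $E$ is $\cP$-regular if and only if every $\psi\in\ker L\setminus\{0\}$ has $\Phi_i(\psi,V)\ne0$ for some $i$ and some $V$ that moves $P(\omega_i^0)$ within $\cP$ to first order.

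\begin{lemma}[cf.\ \cite{FP}]\label{catenoid}
Consider an $n$-dimensional catenoid in $W$, with unit axis $\nu$ and ends parallel to $\Pi$. Then $\ker L=\{e^\perp:e\in\Pi\}$. On either end, $\Phi(e^\perp,V)$ is a fixed non-zero multiple of $\langle\nu,\partial_eV\rangle$. So the catenoid is regular if one end can be tilted in such a way that the $\nu$-components of the tilts exhaust $\Pi^*$.
\end{lemma}

\begin{proof}
Orthogonally to $\Pi\oplus\IR\nu$ we have $L=\Delta$. For the remaining component, expand in spherical harmonics. In degree zero, the solutions come from dilation and from translation along $\nu$. They have opposite parity and non-zero limits on the ends. In degree one, rotations grow, and the fields $e^\perp$ have a positive profile of order $r^{1-n}$. Comparison with this profile excludes higher degrees. The formula follows because, on an end, $e^\perp$ is asymptotic to a non-zero multiple of $\langle e,x\rangle|x|^{-n}\nu$.
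\end{proof}

\section{Proofs}\label{proofs}

Fix $M$. We call a family $\cP$ \emph{sufficient} if there is a $\cP$-regular minimal immersion of type $M$.

\subsection{Prescribing the topology in Euclidean space}

\begin{prop}\label{all}
The family of all affine $n$-planes in $W$ is sufficient.
\end{prop}

\begin{proof}
By Whitney's theorem, $M$ immerses in $S^{2n}\subset W$. Dilate such an immersion by $1/\eps$ and call the result $Y$. Then $|H(Y)|$ is comparable to $\eps$, and $\nabla H(Y)=O(\eps^2)$. Put $R=|\log\eps|$ and $s=R^{-6}$. Choose a maximal $1$-separated set $\{p_j\}$. The volumes $m_j$ of its Voronoi cells are comparable to $1$. Let $T_j$ be the tangent plane at $p_j$, and let $x_j\in T_j$ be graph coordinates on the intrinsic ball of radius $4R$. These charts are isometric up to $O(\eps R^C)$.

\emph{The approximate solution.} Let $G$ be the fundamental solution of $\Delta$ on $\IR^n$. Let $\eta_R(x)=\eta(x/R)$, where $\eta$ is a radial cutoff equal to $1$ on $B_1$ and supported in $B_2$. Then $\Delta(\eta_RG)=\delta-\varrho_R$, where $\varrho_R=R^{-n}\varrho_1(\cdot/R)$ is smooth and has integral $1$. Put $F_j=m_jH(Y)(p_j)$. For small $a_j\in T_j^\perp$, set
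\[
u_a=Y+\sum_jG(x_j)\big(\eta_R(x_j)F_j+\eta_{1/8}(x_j)\,\eps a_j\big)
\]
outside the balls $\{|x_j|\le2s\}$.

There is a catenoid with axis $F_j+\eps a_j$, and waist comparable to $\tau=\eps^{1/(n-1)}$, one end of which is the graph over $Y(p_j)+T_j$ of
\[
G(x_j)(F_j+\eps a_j)+O(\eps^3|x_j|^{4-3n}).
\]
Truncate this end at $|x_j|=s$, and insert the catenoid by interpolating on $\{s\le|x_j|\le2s\}$. Its other end is left free. Now $u_a$ has planar ends and type $M$.

Let $r$ be comparable to the distance from $Y(p_j)$ on and near the $j$-th catenoid, and to $1$ elsewhere. Take $w=\eps r^{-1/2}$. Then $w/r\le C\eps\tau^{-3/2}\to0$. We claim that
\begin{equation}\label{error}
H(u_a)=-\eps\sum_j\varrho_{1/8}(x_j)\,a_j+o(1)
\end{equation}
in the weighted norm, together with two derivatives in $a$. Parameters are measured in the maximum norm. On the catenoids, $H=0$. On the interpolation annuli, the two graphs differ by $O(\eps R^2)$, which contributes $O(R^2s^{1/2})=o(1)$. Elsewhere,
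\[
H(u_a)=H(Y)-\sum_j\varrho_R(x_j)F_j-\eps\sum_j\varrho_{1/8}(x_j)a_j+O(\eps^2R^C).
\]
The first sum is a Riemann sum and equals $H(Y)+O(\eps/R)$. This proves \eqref{error}.

We also allow the $j$-th free end to be rotated about $Y(p_j)$ by an amount $\eps\tau^{-3/2}b_j$, interpolating at scale $\tau$. Let $\cF(\xi,a,b)$ be the mean curvature of the graph of $\xi$. All the catenoids are similar, so $\cF$ has uniformly bounded second derivatives.

\emph{The approximate inverse.} Split a given $f$ of norm $1$ as $f'+f''$, by a cutoff on the annuli $\{s^2\le|x_j|\le2s^2\}$ of the truncated ends. The part $f'$ lives on the catenoids. We solve for it by Lemma \ref{catenoid}, using $b_j$, and cut the solution off logarithmically between $2s^2$ and $s$ on the truncated end. The error is $o(1)$.

Split $f''$ further by a uniformly smooth partition of unity subordinate to the balls $\{|x_j|<2\}$, whose $j$-th member equals $1$ on $\{|x_j|\le\frac14\}$. Project the $j$-th piece to $T_j^\perp$ and call it $f_j$. Put
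\[
\eps a_j=-\int f_j,\qquad v_j=G*(f_j+\eps a_j\varrho_{1/8}).
\]
Then $a_j$ is bounded, since $\frac52<n$, and $v_j=O(\eps|x_j|^{-1/2})$. The source has integral zero, so $\nabla^kv_j=O(\eps|x_j|^{1-n-k})$ for $|x_j|\ge4$. For fixed large $\Lambda$, the field $v=\sum\eta_\Lambda(x_j)v_j$ has norm at most $C(\Lambda)$. Each cutoff causes an error $O(\eps\Lambda^{-n-1})$, and $O(\Lambda^n)$ of them overlap. Hence $\Delta v-\eps\sum\varrho_{1/8}(x_j)a_j$ equals $f''$ up to an error of norm $C/\Lambda+o(1)$.

Cut $v$ off logarithmically between $s^3$ and $s^2$ near each $p_j$, and take its normal part. On the support of this field, the rescaled coefficients of $L$ and of the flat Laplacian differ by $o(1)$. So the total error is $C/\Lambda+o(1)$. Fix $\Lambda$ large and apply Lemma \ref{IFT}. On the free ends, variations of $a$ and $b$ are rigid motions up to tangential and decaying terms. The solution is therefore regular for the family of all planes.
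\end{proof}

\subsection{Attaching spheres}

We use the same gluing argument in two settings.
\begin{itemize}
\item[(a)] The ambient space is $Z=Z_B$, and the parameter $b$ varies $B$. A point $p\in Z$ and the Euclidean space $T_pZ\supset W$ are independent of $b$.
\item[(b)] The ambient space is $Z=W$, with a point $p$. The parameter $b$ moves planar ends within a given family.
\end{itemize}
Let $E$ be $\cP$-regular with ends $P(\omega_1^0),\dots,P(\omega_J^0)$. Let $X$ be the disjoint union of $J$ copies of $S^n$, with marked points $q_i$. In setting (b), the spheres are punctured and their immersions have planar ends. A \emph{cap} for $E$ is a smooth family of minimal immersions $U^{\omega,\eps}\colon X\to Z$ with parameters $b(\omega,\eps)$, defined near $(\omega^0,0)$, such that $U^{\omega^0,0}$ is regular with respect to $b$ and
\begin{equation}\label{cap}
U^{\omega,0}(q_i)=p,\qquad \partial_\eps U^{\omega,0}(q_i)+dU^{\omega,0}(T_{q_i}X)=P(\omega_i).
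\end{equation}

\begin{prop}\label{glue}
If $E$ has type $M$ and admits a cap, then there is a regular minimal immersion of $M$ in setting {\rm(a)}, and one of type $M$ in setting {\rm(b)}.
\end{prop}

\begin{proof}
On fields orthogonal to $W$ we have $L=\Delta$, so $E$ remains regular in $T_pZ$. Use $T_pZ$ as a chart at $p$, and put $R=|\log\eps|$. Let $r$ be comparable to $\eps$ on the core of $\eps E$, to the distance from $p$ on its ends and near the $q_i$, and to the usual scale on the rest of $X$. Take $w=\eps^{3/2}r^{-1/2}$.

Define $u_\omega$ to be $\eps E_\omega$ for $r\le\eps R^2$ and $U^{\omega,\eps}$ for $r\ge2\eps R^2$. Rescale the region in between by $1/\eps$. By \eqref{cap}, both immersions are graphs over $P(\omega_i)$ there, of size $O(R^{4-2n})$ and $O(\eps R^4)$ respectively, and we interpolate. Then $H(u_\omega)$ differs from the compactly supported Euclidean mean curvature of $\eps E_\omega$ by a term of norm $O(R^{5-2n}+\eps R^5)=o(1)$. The same holds for derivatives in $\omega$.

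Replace the parameter by $b(\omega,\eps)+\eps^{3/2}b'$, and let $\cF(\xi,\omega-\omega^0,b')$ be the mean curvature of the graph of $\xi$. Then $\cF(0)\to0$. The second derivatives of $\cF$ are bounded, because $w\le Cr$ and the $\omega$-derivatives of $\nabla^ku_\omega$ are $O(r^{1-k})$. Where $r$ is small, the effect of $b'$ has norm $O(r^{3/2})$.

Split a given $f$ as $f'+f''$ by a cutoff on the interpolation region. For the inner part $f'$, regularity of $E$ gives a solution $(\xi',\dot\omega)$. For $f''$, first apply a local Green's operator near each $q_i$ and then use regularity of $U^{\omega^0,0}$. This gives a solution $(\xi'',b')$ on $X$. Both are bounded by $C\|f\|$. Cut off $\xi'$ logarithmically between $2\eps R^2$ and $\eps R^3$, and $\xi''$ between $\eps R$ and $\eps R^2$. On each support, the rescaled geometry of $u_{\omega^0}$ differs from that of the model by $o(1)$. The sum therefore inverts $D\cF(0)$ up to $o(1)$, and Lemma \ref{IFT} gives a solution at which $D\cF$ is onto.

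Up to tangential terms, a variation of $\omega$ consists of a variation of $b$ and an admissible normal field. So the solution is regular. Its type is the connected sum of $M$ with standard spheres, which is $M$.
\end{proof}

\subsection{Restricting the ends}

Write $W=\IC^n\times\IR$. For a non-empty open set $\Gamma\subset\IR^n$, let $\cP_\Gamma$ be the family
\[
P(\gamma,h)=\diag(e^{i\gamma_1},\dots,e^{i\gamma_n})\IR^n\times\{h\},\qquad\gamma\in\Gamma,\ h\in\IR .
\]
We will show that $\cP_\Gamma$ is sufficient, however small $\Gamma$ is. This requires necks with ends in $\cP_\Gamma$. Let $\alpha_1,\dots,\alpha_n,c>0$ satisfy $c^2\alpha_a\le1$, and put
\[
A_a=\alpha_a+t^2,\qquad A=\prod_a\frac{A_a}{\alpha_a},\qquad D=\frac{A-1}{t^2}-c^2>0,\qquad \kappa_a=\sqrt{1-c^2\alpha_a}.
\]
Define odd functions $\varphi_a,z$ of $t$ by $\varphi_a'=\kappa_a/(A_a\sqrt D)$ and $z'=c/\sqrt D$. Set
\[
N_{\alpha,c}(t,\theta)=\big(\theta_1\sqrt{A_1}e^{i\varphi_1},\dots,\theta_n\sqrt{A_n}e^{i\varphi_n},z\big),\qquad(t,\theta)\in\IR\times S^{n-1}.
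\]
For $\alpha_a=c=1$ this is a catenoid.

\begin{lemma}\label{neck}
The map $N_{\alpha,c}$ is a minimal immersion of type $S^n$ with ends $P(\varphi(\pm\infty),z(\pm\infty))$. If $(\alpha,c)$ is close to $(1,\dots,1)$ and all $\kappa_a>0$, then $L$ is invertible.
\end{lemma}

\begin{proof}
Put $m=\sum\theta_a^2/A_a$ and $\partial=\sqrt D\,\partial_t$. The induced metric is $(Am/D)\,dt^2+\sum A_ad\theta_a^2$, and its volume density is a constant multiple of $Am/\sqrt D$. Hence $-Am\Delta=\partial^2+\mathcal A$, where $\mathcal A$ differentiates only in $\theta$ and does not depend on $D$. In particular, $z$ is harmonic.

Let $\rho_a=\sqrt{A_a}$. For $t>0$, the functions $\theta_a\rho_a$ pull back the flat metric of $\IR^n$ to the same expression, with $D$ replaced by $A/t^2$. They are harmonic for that metric. So $\rho_a\mathcal A\theta_a=-\theta_a\partial_0^2\rho_a$, where $\partial_0=t^{-1}\sqrt A\,\partial_t$. Differentiating the identity $(\partial_0\rho_a)^2-(\partial\rho_a)^2=c^2+\kappa_a^2\rho_a^{-2}$ with respect to $\rho_a$ gives $\partial_0^2\rho_a=\partial^2\rho_a-\kappa_a^2\rho_a^{-3}$. Since $\rho_a^2\partial\varphi_a=\kappa_a$, it follows that $\partial^2(\rho_ae^{i\varphi_a})=e^{i\varphi_a}\partial_0^2\rho_a$. Thus all coordinates are harmonic. The ends are planar because $D$ has degree $2n-2$.

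Suppose that $\ker L\ne0$ along a sequence with all $\kappa_a>0$ that tends to the catenoid. The Jacobi operators converge in norm. By Lemma \ref{catenoid}, normalized kernel elements $\psi$ subconverge to some $e^\perp\neq0$. The linear parts $\Pi_\pm$ of the two ends are complementary in $\IC^n$. Hence every translation of $\IC^n$ is a sum of translations along $\Pi_+$ and $\Pi_-$, and every real linear form $l$ on $\IC^n$ is a sum of forms vanishing on $\Pi_+$ and on $\Pi_-$. It follows that the rotation $V=l\,\partial_z-z\nabla l$ is a sum of Killing fields, each tangent to one of the two asymptotic planes. Thus $\Phi(\psi,V)=0$ on the waist. For $l=\langle e,\cdot\rangle$, the limit contradicts Lemma \ref{catenoid}.
\end{proof}

\begin{prop}\label{small}
Every family $\cP_\Gamma$ is sufficient.
\end{prop}

\begin{proof}
Write $\cP'\to\cP$ if every $\cP$-regular immersion has a cap with ends in $\cP'$. By Proposition \ref{glue}, sufficiency of $\cP$ then implies sufficiency of $\cP'$. In view of Proposition \ref{all}, we need a finite chain from $\cP_\Gamma$ to the family of all planes. Caps can be built one end at a time, as long as the point $p$ is the same. We may assume that $0\in\Gamma$.

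Write $W=\IR^n\oplus\IR^{n+1}$. For a smooth family $S(s)$ of linear maps $\IR^n\to\IR^{n+1}$, let $\cP(S)$ be the family $(s,v)\mapsto v+\gr S(s)$, with $v\in W$. Call $S$ \emph{ample} if $s\mapsto l\circ S(s)\in(\IR^n)^*$ is a submersion for some linear form $l$ on $\IR^{n+1}$.

\emph{Step 1: $\cP_\Gamma\to\cP(S)$ for an ample $S$.} Let $p=(1,\dots,1,0)\in\IC^n\times\IR$. Let $s=(\alpha,c)$ range over an open set as in Lemma \ref{neck}, very close to the catenoid. For a point $(w,z)$ near $p$, the equation $\sum|w_a|^2/A_a(t)=1$ determines $t>0$, and we put $\theta_a=|w_a|/\sqrt{A_a}$. A small diagonal rotation and a vertical translation then move $N_s(t,\theta)$ to $(w,z)$. The moved neck is regular and has its ends in $\cP_\Gamma$. Taking $(w,z)=p+\eps v$ gives \eqref{cap}, where $\gr S(s)$ is the tangent plane at $p$.

The last component of $S(s)$ is
\[
z'(t)\,dt=\frac{c}{t\sqrt D\,\sum_aA_a^{-2}}\ \sum_a\frac{dx_a}{A_a},\qquad\text{where }\sum_aA_a^{-1}=1.
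\]
Varying $\alpha$ with $t$ fixed changes the direction of this covector arbitrarily. Varying $c$ changes only its length, with non-zero derivative. So $S$ is ample.

\emph{Step 2: reaching an open set of planes.} Let $S$ be ample, fix $s_0$, and let $\xi_0\in(\IR^n)^*$ be non-zero. Denote by $b^\perp$ the part of $b\in\IR^{n+1}$ normal to $\gr S(s)$. Choose $b_0$ such that $\langle b_0^\perp,\cdot\rangle=l$ on $\IR^{n+1}$ at $s=s_0$. By Lemma \ref{catenoid}, the catenoids with ends parallel to $\gr S(s)$ and axis $b^\perp$ are $\cP(S)$-regular for $(s,b)$ near $(s_0,b_0)$. For $\xi$ near $\xi_0$, put
\[
S'(s,b,\xi)=S(s)+b\otimes\xi .
\]
Its graph is a hyperplane in $\gr S(s)\oplus\IR b$ different from $\gr S(s)$. The Gauss map of a catenoid is a diffeomorphism onto the sphere minus two poles. So $\gr S'$ is the tangent plane of the unit catenoid at a smoothly varying point. Translating this point to $\eps v$ gives \eqref{cap} with $p=0$. Hence $\cP(S)\to\cP(S')$.

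The image of $dS'$ contains that of $dS$ and also $\IR^{n+1}\otimes\xi$. In particular $S'$ is ample. After $n$ such steps, with $\xi_0=dx_1,\dots,dx_n$, we obtain a submersion on a small parameter domain. Its family is equivalent to the family $\cP(O)$ of all translates of the planes in a non-empty open subset $O$ of the Grassmannian.

\emph{Step 3: reaching all planes.} Let $O^+\supset O$ be the open set of planes that meet a member of $O$ in dimension $n-1$. Each of them is tangent to a catenoid with ends in $\cP(O)$, and this catenoid is $\cP(O)$-regular. Rotating and translating it shows that $\cP(O)\to\cP(O^+)$. Exchanging one basis vector at a time, we reach the whole Grassmannian after $n$ repetitions.
\end{proof}

\subsection{Movable minimal spheres}

It remains to construct closed caps for $\cP_\Gamma$. On the unit sphere $S^n$, use polar coordinates $x=(x_0,\dots,x_n)=(\cos t,\theta\sin t)$ about $q=(1,0,\dots,0)$. The spherical harmonics of degree $k$ are spanned by products $R_{k,\ell}(t)Y(\theta)$, where $Y$ has degree $\ell\le k$ and $\int_0^\pi R_{k,\ell}^2\sin^{n-1}t\,dt=1$. Let $Y_0,Y_a,Y_{ab}$ be the $L^2$-normalized multiples of $1,\theta_a,\theta_a\theta_b$, where $a,b\in\{1,\dots,n\}$ and $a<b$.

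We will choose degrees $k_1<k_2<k_*<k_3<k_4<k_5$. The \emph{shared modes} are the functions $R_{k_*,1}Y_a$ and, in case (E) only, $R_{k_5,0}Y_0$. The \emph{private modes} are
\[
\chi_{j,ab}=R_{k_j,2}Y_{ab},\qquad j=1,\dots,4.
\]
In both cases, the inclusion $S^n\subset\IR^{n+1}$ solves \eqref{eq} with $B=n\,\mathrm{Id}$, the round metric $g$, and $\beta=1$.

\begin{lemma}\label{simple}
The inclusion is a limit of minimal immersions $u\colon S^n\to Z_{B_0}$, with $B_0$ diagonal, that commute with the coordinate reflections and have invertible Jacobi operator. They can be chosen so that each shared or private mode is a limit of eigenfunctions of $\beta^{-1}\Delta_g$ with simple eigenvalues.
\end{lemma}

\begin{proof}
Vary $B$ with velocity $\diag(\nu_0,\dots,\nu_n)$ of trace zero, and put $N=\sum\nu_ix_i^2$. In case (E), $u$ is the radial projection and has codimension zero. Here $\dot g=-\frac1nNg$ and $\dot\beta=-\frac{n+1}{n^2}N$. In case (L), a variation $\dot u=fx$ gives $\dot g=-\frac{4f+N}{n-2}g$, and the radial part of \eqref{eq} linearizes to $\Delta f-\tr\dot g=N$. Thus
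\[
L=\Delta+\sigma,\qquad\sigma=\frac{4n}{n-2},
\]
which is invertible. The implicit function theorem gives $u$, and one finds $\dot g=-\frac{n+3}{(n+2)(n-1)}Ng$. Now $|d\phi|^2-\lambda\phi^2=-\frac12\Delta\phi^2$ and $\Delta N=2(n+1)N$. So, in both cases, $\mathfrak q(\phi)$ is a positive multiple of $\int N\phi^2$ on each eigenspace.

The form $\int x_0^2\phi^2$ is diagonal in $\ell$. By the Gegenbauer recurrence, its values are
\[
\frac12-\frac{(2\ell+n-1)(2\ell+n-3)}{2(2k+n+1)(2k+n-3)},
\]
and these are distinct. Up to a constant, take $N$ to be $x_0^2$ plus a small generic term $\sum_{a\ge1}\nu_ax_a^2$. On each $\ell$-block, this term acts as a positive multiple of $\int Y^2\sum\nu_a\theta_a^2$. For $\ell=1$, the $Y_a$ are eigenvectors with distinct eigenvalues. For $\ell=2$, write $Y=\langle C\theta,\theta\rangle$. The Rayleigh quotient is then an increasing affine function of $\tr(\nu C^2)/\tr C^2$. The latter has the critical value $(\nu_a+\nu_b)/2$ at $Y_{ab}$, and its other critical values are the roots $\zeta$ of $\sum_c(\nu_c-\zeta)^{-1}=0$. As $n\ge3$, all these are distinct for generic $\nu$.
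\end{proof}

Apply Lemma \ref{add}(i) to such a $u$ and these eigenfunctions. We obtain minimal spheres $U^c$ and eigenvalues $\mu(c)$. Let $\Theta_a(c)$, $1\le a\le n$, be the eigenvalue belonging to $R_{k_*,1}Y_a$. Let $\Theta_0(c)$ be the remaining shared eigenvalue in case (E), and the $x_0$-coordinate of $U^c(q)$ in case (L). Denote by $d'$ the differential at $c=0$ in the private entries of $c$.

\begin{lemma}\label{rank}
The degrees and $u$ can be chosen so that $d'\Theta$ is onto $\IR^{n+1}$ and, for each private mode $\chi$, the form $d'\mu_\chi$ is non-zero on $\ker d'\Theta$.
\end{lemma}

\begin{proof}
The assertion is an open condition, and the differentials depend continuously on $u$ and the eigenfunctions. By Lemma \ref{simple}, we may compute their limits on the round sphere.

\emph{Step 1: the interaction of two modes.} Switch on a mode $\chi$ with eigenvalue $\lambda$, and differentiate in $c_\chi$. In case (E), we have $\dot u=-\frac\lambda{2n}\chi^2x$, and
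\[
\dot g=d\chi\otimes d\chi-\frac\lambda n\chi^2g,\qquad\dot\beta=-\frac{\lambda-n}{2n^2}\Delta\chi^2.
\]
In case (L), we have $\dot u=fx$ with $\Delta f=\tr\dot g$. With $\cG=(\Delta+\sigma)^{-1}$, this gives
\begin{equation}\label{f}
\dot g=d\chi\otimes d\chi-\frac{\lambda\chi^2+4f}{n-2}\,g,\qquad f=-\frac12\chi^2-\frac{2(\lambda-n)}{n-2}\,\cG\chi^2 .
\end{equation}
Insert these in \eqref{variation} and integrate by parts. The eigenvalue $\lambda'$ of a mode $\phi$ changes at the rate
\[
\kappa(\phi,\chi)=\int-\langle d\chi,d\phi\rangle^2+\chi^2\Big(\frac{\Delta^2}8-\frac\Delta2+\frac{\lambda\lambda'}n+\frac{(\lambda-n)(\lambda'-n)}{2n^2}\mathcal M\Big)\phi^2,
\]
where $\mathcal M=\Delta$ in case (E) and $\mathcal M=\sigma-\sigma^2\cG$ in case (L). Note that $\kappa$ is symmetric.

\emph{Step 2: modes of very different degrees.} Let $\chi=R_{k,\ell}Y$, with $Y$ fixed and $k\to\infty$. By the asymptotics of Gegenbauer polynomials \cite[Theorem 8.21.8]{Szego}, the measures $R^2\sin^{n-1}t\,dt$ and $\lambda^{-1}R'^2\sin^{n-1}t\,dt$ converge weakly to $dt/\pi$. The angular part of $\lambda^{-1}|d\chi|^2$ therefore tends to zero in $L^1$. For fixed $\phi$ we obtain
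\begin{equation}\label{limit}
\frac{\kappa(\phi,\chi)}{\lambda\lambda'}\to\int_{S^{n-1}}Y^2\,\Sigma_\phi ,
\end{equation}
where
\[
\Sigma_\phi(\theta)=\frac1{\pi\lambda'}\int_0^\pi\Big(-(\partial_t\phi)^2+\frac{\lambda'}n\phi^2+\frac{\lambda'-n}{2n^2}\mathcal M\phi^2\Big)dt .
\]
Now let $\phi=RY_{ab}$ with $R=R_{k,2}$, and let $k\to\infty$. We claim that
\begin{equation}\label{symbol}
\Sigma_\phi=I(k)\big(TY_{ab}^2+o(1)\big),\qquad I(k)\to\infty .
\end{equation}
Here $T=\Delta_{S^{n-1}}-(n-1)$ in case (E), and $T$ is a non-zero constant in case (L).

Put $J_0=\lambda'\int R^2$, $J_1=\int R'^2$ and $J_2=\int R^2/\sin^2t$, all with respect to $dt$. The weak convergence above gives $\int R^2\to\infty$. Hence the normalized measure $R^2dt$ concentrates at the poles, and $\int R^2=o(J_2)$. We have
\[
R''+(n-1)\cot t\,R'+(\lambda'-2n/\sin^2t)R=0.
\]
Multiply this by $R$ and by $R'\sin2t$, and integrate. The results are
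\begin{equation}\label{J}
J_1=J_0-\tfrac{3n+1}2J_2,\qquad(2n-3)J_1=J_0+2nJ_2+o(J_0).
\end{equation}
In the second identity we replaced $\cos^2t$ and $\cos2t$ by $1$. This is allowed, because $J_1\le J_0$ and compact subsets of $(0,\pi)$ contribute only $O(\lambda')=o(J_0)$.

In case (E), integration by parts gives $\int_0^\pi\Delta\phi^2dt=J_2\,TY_{ab}^2$. The other terms of $\Sigma_\phi$ are $O(\int R^2)$. So \eqref{symbol} holds with $I=J_2/(2\pi n^2)$.

In case (L), the kernel of $\cG$ is positive and comparable to $\operatorname{dist}^{2-n}$. Thus $\sin^{n-1}t\cdot\cG(\sin^{1-n}t)$ is bounded and tends to zero at the poles. By symmetry of $\cG$, we get $0\le\int\cG\phi^2dt\le C\int\cG R^2dt=o(\int R^2)$. Solving \eqref{J} for $J_1/J_0$ now gives \eqref{symbol} with $I=\frac1\pi\int R^2$ and
\[
T=\frac1{n-2}-\frac{7n+1}{3(n-1)(2n+1)}=-\frac{n^2-10n+1}{3(n-2)(n-1)(2n+1)}.
\]
The numerator has no integer root, which proves the claim.

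Let $o_j$ be the derivative of $\Theta_0$ with respect to the amplitude $c_{j,ab}$, divided by the eigenvalue of $\chi_{j,ab}$. It does not depend on $a,b$. In case (E), we also divide by the eigenvalue of degree $k_5$ and take the limit $k_5\to\infty$; that degree is chosen last. Then
\begin{equation}\label{offset}
o_j\to-\infty\quad\text{as }k_j\to\infty .
\end{equation}
In case (E), this follows from \eqref{limit} and \eqref{symbol}. In case (L), it follows from \eqref{f}, because $\chi(q)=0$ and
\[
\cG\chi^2(q)\ge C^{-1}\int t^{2-n}R^2\sin^{n-1}t\,dt\to\infty.
\]

\emph{Step 3: choice of the degrees.} Normalize the interaction matrix as in \eqref{limit}. For $e\in\IR^n$ with $\sum e_a=0$, let $v_j(e)$ be the variation with entry $e_a+e_b$ at $\chi_{j,ab}$. Let $\bar v_j$ have entry $1$ at every $\chi_{j,ab}$. Permutation symmetry gives numbers $y_j,\bar y_j,m_{ij}$ with the following meaning:
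\begin{itemize}
\item $v_j(e)$ changes $\Theta_a$ by $y_je_a$, fixes $\Theta_0$, and changes the eigenvalue of $\chi_{i,ab}$ by $m_{ij}(e_a+e_b)$;
\item $\bar v_j$ changes every $\Theta_a$ with $a\geq 1$ by $\bar y_j$, and changes $\Theta_0$ by $o_j$.
\end{itemize}
It suffices to arrange that $y_1\ne0$, that $\bar y_1o_4\ne\bar y_4o_1$, and that no row $(m_{ij})_j$ is a multiple of $(y_j)_j$. Indeed, the first two conditions give surjectivity. For $\chi_{i,ab}$, the third gives numbers $s_j$ with $\sum s_jy_j=0\ne\sum s_jm_{ij}$. We then use $\sum s_jv_j(e)$ with $e_a+e_b\neq0$, which is possible since $n\ge3$.

For $e\ne0$, the function $\Psi=\sum(e_a+e_b)Y_{ab}^2$ is even, non-zero and has mean zero. The operator $T$ is definite on such functions. Hence $\langle Y_{ab}^2,T\Psi\rangle=m(e_a+e_b)$ with $m\ne0$. Next, $\sum e_aY_a^2$ is a spherical harmonic of degree two, and its product with $Y_{ab}^2$ integrates to a positive multiple of $e_a+e_b$. Hence $\langle Y_a^2,T\Psi\rangle=ye_a$ with $y\ne0$. Also $\langle Y_a^2,T\sum Y_{bc}^2\rangle\ne0$, because this number is independent of $a$, $\sum Y_a^2$ is constant, and $T1\ne0$.

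Choose the degrees in increasing order, each large in terms of the previous ones, and put $I_j=I(k_j)$. By \eqref{limit}, $y_3/y$ and $y_4/y$ approach a common number $\eta$ that depends only on $k_*$. By \eqref{limit}, \eqref{symbol} and the symmetry of $\kappa$,
\[
\frac1y(y_j)\approx(I_1,I_2,\eta,\eta),\qquad
\frac1m(m_{ij})\approx\begin{pmatrix}*&I_1&I_1&I_1\\ I_1&*&I_2&I_2\\ I_1&I_2&*&I_3\\ I_1&I_2&I_3&*\end{pmatrix}.
\]
The relative errors in the $I_j$ and the absolute errors in $\eta$ are as small as we wish. In particular $y_1\ne0$, and likewise $\bar y_1\ne0$.

We can ensure that $|\eta|/I_2\notin[\frac13,3]$. To see this, take $k_*$ from a sequence along which $|\eta|$ converges in $[0,\infty]$. If the limit is finite, choose $I_2$ much larger than it. Otherwise it is enough to take $k_*$ large. Then take $I_3$ much larger than $|\eta|+1$. Comparing the columns $(2,3)$, $(1,3)$, $(1,4)$ and $(1,3)$, respectively, shows that none of the four rows is a multiple of $(y_j)$. Finally, $\bar y_4$ stays bounded as $k_4\to\infty$. So \eqref{offset} gives $\bar y_1o_4\ne\bar y_4o_1$.
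\end{proof}

\subsection{Proofs of the theorems}

\begin{prop}\label{closed}
In both cases {\rm(E)} and {\rm(L)}, there is a minimal immersion of $M$ into some $Z_B$ that is regular with respect to $B$.
\end{prop}

\begin{proof}
Take the spheres $U^c$ from Lemma \ref{rank}. They are equivariant under the reflections in $x_1,\dots,x_n$, all of which fix $q$. Each private coordinate is odd under two of these, so it vanishes at $q$ together with its differential. Combine $x_a$ and the coordinate of $R_{k_*,1}Y_a$ into one complex coordinate. By parity, the tangent plane at $q$ is $\diag(e^{i\gamma_a(c)})\IR^n\subset\IC^n$. Here $\tan^2\gamma_a$ is a smooth positive multiple of the corresponding entry of $c$.

In case (L), the point $U^c(q)$ lies on the $x_0$-axis. In case (E), it lies on the ellipse in the plane spanned by $x_0$ and the last shared coordinate. The square of that coordinate is again a smooth positive multiple of its entry of $c$. Let $h(c)$ be the arclength position of $U^c(q)$ on this axis or ellipse, and let $\mu_{\rm sh}$ be the list of shared eigenvalues.

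Fix a small $c^0$ with positive entries. By Lemma \ref{rank} and the preceding description, $(\mu_{\rm sh},\gamma,h)$ is a submersion near $c^0$, and each private eigenvalue has non-zero differential along its fibres. These spheres are regular with respect to the private eigenvalues alone. Indeed, they are regular with respect to $\mu$, and any variation of $\mu_{\rm sh}$ can be removed by subtracting a derivative of the family $U^c$.

Freeze $\mu_{\rm sh}=\mu_{\rm sh}(c^0)$, and put $p=U^{c^0}(q)$ and $h^0=h(c^0)$. Let $W$ be the sum of $\IC^n$ and the tangent line of the axis or ellipse at $p$. Let $\Gamma$ be a small neighbourhood of $\gamma(c^0)$. By Proposition \ref{small}, there is a $\cP_\Gamma$-regular immersion $E$ of type $M$, with ends $P(\gamma^i,h^i)$ for $1\le i\le J$. Choose $c^i$ near $c^0$ in the fibre over $(\mu_{\rm sh},\gamma^i,h^0)$. Moving within the fibres, we arrange that
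\begin{equation}\label{distinct}
\mu_\chi(c^i)\ne\mu_\chi(c^j)\qquad\text{for all }i\ne j\text{ and all private }\chi .
\end{equation}

Now give each sphere its own copy of the private coordinates. That is, put
\[
B=B_0\oplus\diag\mu_{\rm sh}\oplus B_1\oplus\dots\oplus B_J,
\]
where $B_i$ is the diagonal matrix of private eigenvalues at $c^i$. The parameter $b$ consists of the diagonal entries of $B_1,\dots,B_J$. It affects neither $p$ nor $T_pZ_B$. Extended by zero, each $U^{c^i}$ is minimal in $Z_B$, whatever the matrices $B_j$ with $j\ne i$ are.

In the direction of a private coordinate of another sphere $j$, the linearization of \eqref{eq} at $U^{c^i}$ is $\Delta_g-\mu_\chi(c^j)\beta$. By simplicity, $\mu_\chi(c^i)$ is the only eigenvalue of the $i$-th sphere near $\mu_\chi(0)$. So this operator is invertible by \eqref{distinct}, and the union of the $J$ spheres is regular with respect to $b$.

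Finally, take a local section of the submersion through each $c^i$. Evaluate it at $(\mu_{\rm sh},\gamma,h^0+\eps h)$, for $\omega_i=(\gamma,h)$ near $(\gamma^i,h^i)$. The resulting spheres satisfy \eqref{cap}, so they form a cap for $E$. Proposition \ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ellipsoid}]
Take $u$ from Proposition \ref{closed} in case (E). The eigenfunctions of $\beta^{-1}\Delta_g$ span a dense subspace of $C^1(M)$. So, for large $K$, the first $K$ non-constant ones define an embedding $\psi$. Choose $K$ such that they span a sum of eigenspaces, and apply Lemma \ref{add}(ii). For small $c>0$, the map $\psi^c$ is still an embedding. Hence $(u^c,\sqrt c\,\psi^c)$ is a minimal embedding into an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Proposition \ref{closed} in case (L). Choose $K$ such that $\lambda_K<\lambda_{K+1}$ and $\lambda_K$ exceeds the eigenvalues of $B$. Apply Lemma \ref{add}(ii) to the first $K$ non-constant eigenfunctions, and let $g$ be the metric of $(u^c,\sqrt c\,\psi^c)$ for a small $c>0$. After orthogonal changes of coordinates, $B^c$ and $C^c$ are diagonal. The $\psi_k^c$ are then orthonormal eigenfunctions for $\lambda_1(g),\dots,\lambda_K(g)$, and the gap after $\lambda_K$ persists. Each non-zero component $u_j^c$ is an eigenfunction as well. Let $k(j)\le K$ be the smallest index of its eigenvalue, and put
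\[
a_k=c+\sum_{k(j)=k}\int(u_j^c)^2\,dV_g>0 .
\]

Let $g_t$ be an analytic family of constant volume through $g$. Because of the gap, $\lambda_1+\dots+\lambda_K$ is differentiable at $t=0$, with derivative $\sum\mathfrak q(\psi_k^c)$. The right derivative of $\lambda_{k(j)}$ is the minimum of $\mathfrak q$ on the unit sphere of its eigenspace, and the left derivative is the maximum. Therefore
\[
\frac d{dt}\Big|_{0^+}F_a(g_t)\ \le\ \sum_j\mathfrak q(u_j^c)+c\sum_k\mathfrak q(\psi_k^c)\ \le\ \frac d{dt}\Big|_{0^-}F_a(g_t).
\]
By Lemma \ref{EL}, the middle term equals $-\int\tr\dot g\,dV_g=0$. Thus $g$ is extremal for $F_a$, and so is its multiple of volume one.
\end{proof}

\end{document}
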